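\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defini}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{hyp}[theo]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}[1]{\vspace{.2cm}\noindent\textbf{Proof of #1.}}
\newcommand{\eop}{\hfill$\square$\par}

\begin{document}
\allowdisplaybreaks

\title{Condensation of random dynamics on Grassmannians\\ and Lyapunov gaps of the Anderson model}
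\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random perturbations of a partially hyperbolic matrix induce a Markov process on each Grassmannian. The concentration of its Furstenberg measure is shown to be controlled by a Green function of the unperturbed matrix, which can remain bounded while the gaps close. No irreducibility or coupling assumption is needed, and the bounds hold for most coupling constants in a quantitative sense. They apply to the hyperbolic channels of the Anderson model at fixed weak disorder and give a perturbative formula for sums of Lyapunov exponents that is uniform in the width. In dimension $d\geq4$, the gaps between the top Lyapunov exponents of a bar of side $M$, multiplied by $M^2$, converge to their free values, and the Furstenberg measure stays close to the free stable fixed point. This holds for every small coupling if the single-site law is H\"older continuous, and outside a set of Hausdorff dimension zero for any bounded centered law.
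\end{abstract}

\section{Overview}

Consider i.i.d.\ random matrices of size $L\times L$ of the form
\begin{equation}\label{def-T}
\Tt_n(\lambda)=\Bb_n(\lambda)\,\Rr\,,
\end{equation}
where $\Rr$ is fixed and $\Bb_n(\lambda)$ differs from the identity by a random term of order $\lambda$. They move the $q$-dimensional subspaces of $\CC^L$. Without noise, a generic subspace is attracted by the $q$ most expanding directions of $\Rr$. This paper asks how much of that attraction survives when $\lambda$ is fixed and $L$ is so large that neighboring expansion rates are much closer than $\lambda$.

De Moor, Dorsch and Schulz-Baldes \cite{DDS}, continuing \cite{DS}, studied this regime for $\Bb_n=e^{\lambda\Pp_n}$. They bounded by $10\,q\lambda^2/\eta$ the mean weight of the subspace on the directions lying beyond a relative gap $\eta$. Their theorem needs a lower bound on the coupling of directions by the noise, a gap $\eta$ much larger than $\lambda$, and a dimension $q$ of order at most $\lambda^{-1/5}$. The model they had in mind, the Anderson model in high dimension, is not covered.

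The present results differ in three respects. First, the factor $1/\eta$ is replaced by an average of inverse gaps. This average can stay bounded as $\eta\to0$, and then the concentration reaches the microscopic scale. Second, $q$ is arbitrary and only upper bounds on the noise are assumed. Third, the Anderson model is covered. For example, on a bar of side $M$ in dimension $d\geq4$, with uniformly distributed potentials, any energy $E>0$ and any sufficiently small \emph{fixed} $\lambda$, the two largest Lyapunov exponents satisfy
\begin{equation}\label{eq-intro}
\lim_{M\to\infty}M^2\big(\gamma_1(\lambda)-\gamma_2(\lambda)\big)=\frac{2\pi^2}{\sinh\gamma_1(0)}\,.
\end{equation}
Thus a gap of order $M^{-2}$ is asymptotically unaffected by a noise whose size does not depend on $M$. There is one loss compared with \cite{DDS}: the general bounds hold for most values of $\lambda$, rather than for all.

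Section~\ref{sec-heur} explains the mechanism, Section~\ref{sec-dyn} fixes notation and Section~\ref{sec-main} states the general results. They are illustrated in Section~\ref{sec-toy} and applied to the Anderson model in Section~\ref{sec-Anderson}. Related work and open points are discussed in Section~\ref{sec-limit}.

\subsection{Heuristics for a single vector}\label{sec-heur}

Let $\Rr$ be diagonal with entries $\kappa_1\geq\dots\geq\kappa_L>0$ and set $\eta_j=1-\kappa_j^2/\kappa_1^2$. Suppose that the noise spreads its effect evenly over the basis. In one step, the $j$-th component of a unit vector near $e_1$ then gains a weight $\lambda^2/L$ and loses a fraction $\eta_j$ of its weight. The total weight outside $e_1$ should therefore be about
$$
\lambda^2\,\frac1L\sum_{j\geq2}\frac1{\eta_j}\,.
$$
For the Laplacian on a torus of dimension at least three, this is $\mathcal{O}(\lambda^2)$ uniformly in $L$, although $\eta_2\to0$. The same sum governs Bose condensation and the $L^2$-phase of directed polymers \cite{IS,Bol}.

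This reasoning ignores excursions far from $e_1$, during which the dynamics might get trapped. Controlling them is the main task in \cite{DDS}. Here they are not analyzed at all. A trapped dynamics would have an abnormally small Lyapunov exponent, and this is excluded for most $\lambda$ by making $\lambda$ complex.

\subsection{Dynamics and distance on the Grassmannian}\label{sec-dyn}

A point of the Grassmannian $\mathbb{G}_{L,q}$ is an orthogonal projection $Q=\Phi\Phi^*$, where the frame $\Phi\in\CC^{L\times q}$ satisfies $\Phi^*\Phi=\one$. Write $Q^\perp=\one-Q$ and let $\Tt\cdot Q$ be the projection on the range of $\Tt\Phi$. The volume growth
$$
J(\Tt,Q)=\log\det(\Phi^*\Tt^*\Tt\Phi)
$$
is a cocycle: $J(\Tt'\Tt,Q)=J(\Tt',\Tt\cdot Q)+J(\Tt,Q)$. The sum of the $q$ largest Lyapunov exponents is
\begin{equation}\label{def-Gamma}
\Gamma_q(\lambda)=\sum_{j=1}^q\gamma_j(\lambda)=\lim_{N\to\infty}\frac1N\,\EE\log\big\|\Lambda^q\big(\Tt_N(\lambda)\cdots\Tt_1(\lambda)\big)\big\|\,.
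\end{equation}
An invariant probability measure $\mu$ of the Markov process $Q_n=\Tt_n(\lambda)\cdot Q_{n-1}$ is called \emph{maximal} if
\begin{equation}\label{def-max}
\int\mu(dQ)\;\EE\,J(\Tt_1(\lambda),Q)=2\,\Gamma_q(\lambda)\,.
\end{equation}
All random matrices below are bounded together with their inverses, and then maximal measures exist. Indeed, by Oseledets' theorem almost every initial subspace grows at the maximal rate, and one can take a weak limit point of the time-averaged laws of $Q_n$. When there is only one invariant measure, the Furstenberg measure \cite{BL}, it is therefore maximal.

\begin{hyp}[Unperturbed matrix]\label{hyp-R}
$\Rr=\Uu\Dd$ is invertible, where $\Dd e_j=\kappa_je_j$ in the standard basis with $\kappa_1\geq\dots\geq\kappa_L>0$, and $\Uu$ is a contraction commuting with $\Dd$. The vectors $e_1,\dots,e_q$ are eigenvectors of $\Uu$ with eigenvalues of modulus one.
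\end{hyp}

Every invertible normal matrix has this form in a suitable orthonormal basis. The projection $P$ on the span of $e_1,\dots,e_q$ commutes with $\Rr$, and $\Gamma_q(0)=\sum_{j\leq q}\log\kappa_j$. Relative gaps are measured from the level $q$:
$$
\eta_j=\max\Big\{0,\,1-\frac{\kappa_j^2}{\kappa_q^2}\Big\}\,,\qquad\eta=\operatorname{diag}(\eta_1,\dots,\eta_L)\,.
$$
For $\tau>0$, the weight of $Q$ beyond the gap $\tau$ and the Green function are
$$
\dd_\tau(Q)=\sum_{j\,:\,\eta_j\geq\tau}Q_{jj}\,,\qquad\Gg_\tau=(\tau+\eta)^{-1}\,,\qquad g(\tau)=\frac1L\tr\Gg_\tau\,.
$$

\subsection{Main results}\label{sec-main}

Fix $\lambda_0>0$ and let $\mathbb{D}=\{z\in\CC:|z|<2\lambda_0\}$. The index $n$ is dropped when only one step is involved.

\begin{hyp}[Analytic noise]\label{hyp-B}
The $\Bb_n$ are i.i.d.\ random holomorphic matrix functions on $\mathbb{D}$ with $\Bb_n(0)=\one$ and $\|\Bb_n(z)-\one\|\leq\frac12$.
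\end{hyp}

\begin{hyp}[Green function bound]\label{hyp-G}
The numbers $\tau>0$ and $\varepsilon\in(0,\frac12]$ are such that $\EE\,\Bb(z)^*\Gg_\tau\Bb(z)\leq\Gg_\tau+\varepsilon\one$ for all $z\in\mathbb{D}$.
\end{hyp}

\begin{hyp}[Flat noise]\label{hyp-flat}
For all $z\in\mathbb{D}$ and all $j$, the matrix $X=X(z)=\Bb(z)-\one$ satisfies
$$
\EE X=0\,,\qquad\|X\|\leq|z|\,,\qquad\EE\,X^*e_je_j^*X\leq\frac{|z|^2}L\,\one\,,\qquad\EE\,Xe_je_j^*X^*\leq\frac{|z|^2}L\,\one\,.
$$
\end{hyp}

For flat noise, Hypothesis~\ref{hyp-G} holds whenever
\begin{equation}\label{eq-flat-eps}
4\lambda_0^2\,g(\tau)\leq\varepsilon\leq\tfrac12\,.
\end{equation}
The next definition gives the precise meaning of ``for most $\lambda$''.

\begin{defini}\label{def-tame}
A Borel function $s:[-\lambda_0,\lambda_0]\to[0,\infty)$ is \emph{tame} if there is a probability measure $\nu$ on $\mathbb{D}$ such that, for all $\lambda$,
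$$
s(\lambda)\leq5+4\int\nu(dy)\,\log\frac{4\lambda_0}{|\lambda-y|}\,.
$$
\end{defini}

The mean of $(4\lambda_0/|\lambda-y|)^{1/2}$ over $\lambda\in[-\lambda_0,\lambda_0]$ is at most $4$. By Jensen's inequality, every tame function thus satisfies
\begin{equation}\label{eq-tame}
\frac1{2\lambda_0}\int_{-\lambda_0}^{\lambda_0}d\lambda\;e^{s(\lambda)/8}\leq8\,.
\end{equation}
Its mean is therefore less than $17$, and it exceeds a level $r$ on a fraction of at most $8e^{-r/8}$ of the interval. The tame functions below depend on all parameters, but these bounds do not.

\begin{theo}\label{theo-main}
Under {\rm Hypotheses~\ref{hyp-R}, \ref{hyp-B}} and {\rm\ref{hyp-G}}, there is a tame function $s$ such that, for every $\lambda\in[-\lambda_0,\lambda_0]$ and every maximal invariant measure $\mu$ at coupling $\lambda$,
$$
\Gamma_q(\lambda)-\Gamma_q(0)=\tfrac12\big(1-s(\lambda)\big)\,q\,\varepsilon\,\tau\,,\qquad\int\mu(dQ)\;\dd_\tau(Q)\leq4\,s(\lambda)\,q\,\varepsilon\,.
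$$
\end{theo}

When few levels lie just below the level $q$, the leading correction can be identified.

\begin{theo}\label{theo-formula}
Assume {\rm Hypotheses~\ref{hyp-R}, \ref{hyp-B}} and {\rm\ref{hyp-flat}}. Let $\delta\in(0,1]$ be such that
\begin{equation}\label{eq-few}
\sum_{j>q}\frac{\tau}{\tau+\eta_j}\leq\delta^2q\qquad\text{for}\qquad\tau=\frac{440\,\lambda_0^2\,q}{\delta L}\,.
\end{equation}
Then there is a tame function $s$ such that, for every $\lambda\in[-\lambda_0,\lambda_0]$,
$$
\Gamma_q(\lambda)-\Gamma_q(0)=\EE\log\big|\det(\one+PX(\lambda)P)\big|+172\,\big(1-s(\lambda)\big)\,\delta\,\frac{\lambda_0^2q^2}L\,.
$$
\end{theo}

\begin{rem}\label{rem-time}{\rm
Theorem~\ref{theo-main} has a version for finite times. Let $Q_0=\Phi_0\Phi_0^*$ be such that $\varrho=-\log\det(\Phi_0^*P\Phi_0)$ is finite. For every $N$ there is a tame function $s$ with
$$
\frac1N\sum_{n=0}^{N-1}\EE\,\dd_\tau(Q_n)\leq4\,s(\lambda)\Big(q\,\varepsilon+\frac{\varrho}{N\tau}\Big)\,.
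$$
No lower bound on $N$ is required.\hfill$\diamond$}
\end{rem}

\subsection{Toy models}\label{sec-toy}

\noindent{\bf First example.} Let $\Rr=\Dd$ and $\Bb(z)=e^{z\Pp}$ with $\EE\Pp=0$ and $\|\Pp\|\leq1$, as in \cite{DDS}. Suppose that $25\lambda_0^2\leq\tau\leq1$. Expanding both exponentials gives
$$
\big\|\EE\,\Bb(z)^*\Gg_\tau\Bb(z)-\Gg_\tau\big\|\leq\tau^{-1}\big(e^{2|z|}-1-2|z|\big)\leq12\,\lambda_0^2/\tau\,.
$$
Theorem~\ref{theo-main} then yields
$$
\int\mu(dQ)\;\dd_\tau(Q)\leq48\,s(\lambda)\,\frac{q\lambda_0^2}\tau\,,\qquad|\Gamma_q(\lambda)-\Gamma_q(0)|\leq6\,(1+s(\lambda))\,q\lambda_0^2\,.
$$
Hence the stationary bound of \cite{DDS} holds for most $\lambda$, for all $q$ and for gaps down to order $\lambda_0^2$. No assumption is made on the coupling of directions or on the microscopic gaps.

\vspace{.2cm}

\noindent{\bf Second example.} Let the $e_j$ be the plane waves on a discrete torus with $L$ points. Let $X$ be the multiplication by independent centered random variables of modulus at most $a$. Since $|e_j(x)|^2=1/L$, every vector $\xi$ satisfies
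\begin{equation}\label{eq-diagonal}
\EE\,|e_j^*X\xi|^2\leq\frac{a^2}L\,\|\xi\|^2\,,\qquad\EE\,|\xi^*Xe_j|^2\leq\frac{a^2}L\,\|\xi\|^2\,.
\end{equation}
The Toeplitz noise $e^{zV}$ of \cite{DDS} is therefore flat, after division by its scalar mean and a rescaling of $z$. It contains only $L$ random variables, which may be Bernoulli.

\subsection{Lyapunov exponents of the Anderson model}\label{sec-Anderson}

Let $d\geq2$, $M\geq3$ and $W=M^{d-1}$. The Anderson Hamiltonian on the bar $\ZZ\times(\ZZ/M\ZZ)^{d-1}$ is $\Delta+\lambda V$, where $-\Delta$ is the adjacency operator and $V$ multiplies by i.i.d.\ centered variables $\omega_x\in[-1,1]$. Up to a sign, its transfer matrices at energy $E\in\mathbb{R}$ are
\begin{equation}\label{def-transfer}
\Tt_n(\lambda)=\begin{pmatrix}\one&-\lambda V_n\\0&\one\end{pmatrix}\begin{pmatrix}E-\Delta_\perp&-\one\\\one&0\end{pmatrix}.
\end{equation}
Here $\Delta_\perp$ and $V_n$ act on the $n$-th cross-section, and $L=2W$. The channel $k\in(\ZZ/M\ZZ)^{d-1}$ has the free exponent
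$$
\operatorname{arcosh}\max\big\{1,\tfrac12|a_k|\big\}\,,\qquad a_k=E+2\sum_{i=1}^{d-1}\cos\frac{2\pi k_i}M\,,
$$
and is hyperbolic if $|a_k|>2$. In decreasing order, these exponents are $\gamma_1(0),\dots,\gamma_W(0)$. Let $\sigma_j$ be the sign of $a_k$ in the $j$-th channel. If $\gamma_q(0)>0$, set
$$
b_q=\frac{\EE\,\omega^2}{8W}\Big(\sum_{j=1}^q\frac{\sigma_j}{\sinh\gamma_j(0)}\Big)^2.
$$
Let $0=n_1<n_2\leq n_3\leq\dots$ be the values of $|k|^2$ for $k\in\ZZ^{d-1}$, listed with multiplicity. The dimension enters through
$$
I_d(t)=\begin{cases}t^{-1/2},&d=2,\\\log(2+t^{-1}),&d=3,\\1,&d\geq4,\end{cases}
\qquad\qquad
\theta=\frac{\lambda_0^2\,q}W+\begin{cases}\lambda_0^4,&d=2,\\e^{-c/\lambda_0^2},&d=3,\\0,&d\geq4.\end{cases}
$$

\begin{theo}\label{theo-Anderson}
Fix $d\geq2$, $E\in\mathbb{R}$, $\gamma_*>0$ and $\rho>0$. There are $c,C>0$, depending only on these, such that the following holds for all $\lambda_0\leq c$, all $M$ and all $q$ with $\gamma_q(0)\geq\gamma_*$. In each item, $s$ is a suitable tame function and $\lambda\in[-\lambda_0,\lambda_0]$ is arbitrary.
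\begin{enumerate}
\item[{\rm(i)}] $|\Gamma_q(\lambda)-\Gamma_q(0)|\leq C\,(1+s(\lambda))\,q\,\theta$.
\item[{\rm(ii)}] Let $C\theta\leq t\leq\gamma_*/4$. Let $\Pi_t$ be the orthogonal projection on the span of the eigenvectors of $\Tt(0)$ with eigenvalues of modulus larger than $e^{\gamma_q(0)-t}$. Every maximal invariant measure satisfies
$$
\int\mu(dQ)\,\tr(\Pi_t^\perp Q)\leq C\,s(\lambda)\,q\,\lambda_0^2\Big(\frac q{Wt}+I_d(t)\Big)\,.
$$
\item[{\rm(iii)}] Suppose either that $q\geq\rho W$ and $M\geq1/\lambda_0$, or that $d\geq4$, $E>0$, $n_q<n_{q+1}$ and $M\geq M_0(d,E,q)$. Then
$$
\big|\Gamma_q(\lambda)-\Gamma_q(0)+\lambda^2b_q\big|\leq C\,(1+s(\lambda))\,\lambda_0^{12/5}\,\frac{q^2}W\,.
$$
\end{enumerate}
\end{theo}

Item (iii) shows that the order $\lambda^2q^2/W$ in (i) is attained. For $d\geq4$ and fixed $q$, it is much smaller than the free spacing $M^{-2}$. This leads to the following result.

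\begin{theo}\label{theo-gaps}
Let $d\geq4$ and $E>0$. There are $\lambda_0,C>0$ and a set $\mathcal{N}$ of Hausdorff dimension zero such that every $\lambda\notin\mathcal{N}$ with $0<|\lambda|\leq\lambda_0$ has the following properties.
\begin{enumerate}
\item[{\rm(i)}] For all sufficiently large $M$ and all $q$ with $\gamma_q(0)\geq1$,
$$
|\gamma_q(\lambda)-\gamma_q(0)|\leq C\,\frac{q^2\,(\log M)^2}{M^{d-1}}\,.
$$
In particular, for every fixed $q$,
$$
\lim_{M\to\infty}M^2\big(\gamma_1(\lambda)-\gamma_q(\lambda)\big)=\frac{2\pi^2\,n_q}{\sinh\gamma_1(0)}\,.
$$
\item[{\rm(ii)}] Let $n_q<n_{q+1}$, and let $\Pi$ be the orthogonal projection on the span of the $q$ most expanding eigenvectors of $\Tt(0)$. For all sufficiently large $M$, every maximal invariant measure satisfies
$$
\int\mu(dQ)\,\tr(\Pi^\perp Q)\leq C\,q\,\lambda^2\,.
$$
\end{enumerate}
If the distribution function of $\omega_x$ is H\"older continuous, then $\mathcal{N}$ can be taken empty.
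\end{theo}

\begin{rem}{\rm
In (ii), the projections $\Pi$ and $Q$ have the same rank. No buffer of intermediate channels is needed, and this is what is meant by condensation. In lower dimension, Theorem~\ref{theo-Anderson}(i) still resolves the spacing $M^{-2}$ for most $\lambda$, as long as $M\ll\lambda_0^{-2}$ for $d=2$, and $\log M\ll\lambda_0^{-2}$ for $d=3$.\hfill$\diamond$}
\end{rem}

\subsection{Motivation, limitations and potential improvements}\label{sec-limit}

Weak disorder expansions of Lyapunov exponents at fixed width go back to Derrida, Mecheri and Pichard \cite{DMP} for non-degenerate $\Rr$, and to Schulz-Baldes \cite{SB} for the Anderson strip. The coefficient $b_q$ is the usual second order term. What is new in Theorem~\ref{theo-Anderson} is the uniformity in the width, whose absence is named in \cite{SB} as a main shortcoming. Item (ii) is a uniform version of the separation of hyperbolic channels, which is part of the random phase property proposed in \cite{RS}.

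The theorem of Goldsheid and Margulis \cite{GM} gives simplicity of the Lyapunov spectrum, but no size for the gaps. Quantitative gaps are known for noise that is non-degenerate in all matrix entries \cite{BDQ}, and Drogin \cite{Dro} proved gaps of order $1/W$ for GOE potential blocks. Both results use of the order of $W^2$ random variables per step. For diagonal disorder, Bourgain \cite{Bou} bounded the smallest positive exponent from below. An asymptotic formula such as \eqref{eq-intro}, at fixed diagonal disorder and at energies inside the spectrum, appears to be new.

The analogy between evanescent waves and directed polymers with signed weights is familiar in physics \cite{NSS}. The three cases in $\theta$ match the known free energy corrections for polymers with positive weights \cite{IS,Bol,Lac,BeL}. No such positivity is used here. The use of subharmonicity for Lyapunov exponents is due to Herman \cite{Her} and Craig and Simon \cite{CS}, and Cartan-type estimates are a standard companion to it \cite{GS}.

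Several questions remain open. Nothing is proved here about the smallest positive exponents, and hence about the localization length or the quantum diffusion that motivated \cite{DDS}; see \cite{OAI} for recent progress on the spectral type. The splitting of exponents with equal $n_q$ is only bounded from above. No converse to Theorem~\ref{theo-gaps} is proved for $d\leq3$. Finally, the method does not decide whether $\mathcal{N}$ is empty for Bernoulli potentials.

\section{Outline of the proof}

The proof combines an upper bound on $\Gamma_q(z)$, valid for all complex $z\in\mathbb{D}$, with the exact value at $z=0$. This section states the lemmas and deduces the theorems from them. The lemmas are proved in Section~\ref{sec-proofs}.

\subsection{Complex coupling constants}

Formula \eqref{def-Gamma} and the notion of a maximal measure make sense for $z\in\mathbb{D}$. For each $N$, the expression under the limit in \eqref{def-Gamma} is subharmonic in $z$. It decreases along $N=2^k$, so $\Gamma_q$ is subharmonic as well. The following form of Cartan's estimate turns upper bounds into lower bounds.

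\begin{lemma}\label{lem-Cartan}
Let $u:\mathbb{D}\to(-\infty,0]$ be subharmonic with $u(0)\geq-a$, where $a>0$. Then the restriction of $-u/a$ to $[-\lambda_0,\lambda_0]$ is tame.
\end{lemma}

\subsection{Weighted volumes}

In the Euclidean metric, the noise can increase the logarithm of a volume by an amount of order $q\lambda^2$ per step, which is too large for the present purpose. Most of this increase occurs in directions that are damped afterwards. They are therefore discounted in advance by the weight
$$
w=\tau\,\Gg_\tau=\operatorname{diag}(w_1,\dots,w_L)\,,\qquad w_j=\frac\tau{\tau+\eta_j}\,.
$$
It commutes with $\Rr$ and satisfies $P\leq w\leq\one$. Set
$$
J_w(\Tt,Q)=J\big(w^{1/2}\Tt w^{-1/2},\,w^{1/2}\cdot Q\big)\,.
$$
This cocycle differs from $J(\Tt,Q)$ by $J(w^{1/2},\Tt\cdot Q)-J(w^{1/2},Q)$. Hence \eqref{def-max} remains true with $J_w$ in place of $J$.

\begin{lemma}\label{lem-step}
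Under the assumptions of {\rm Theorem~\ref{theo-main}}, all $z\in\mathbb{D}$ and $Q\in\mathbb{G}_{L,q}$ satisfy
$$
\EE\,J_w(\Tt(z),Q)\leq2\,\Gamma_q(0)+q\,\varepsilon\,\tau-\frac\tau4\,\dd_\tau(Q)\,.
$$
\end{lemma}

\begin{lemma}\label{lem-fine}
Under the assumptions of {\rm Theorem~\ref{theo-formula}}, let $h(z)=\EE\log|\det(\one+PX(z)P)|$. All $z\in\mathbb{D}$ and $Q\in\mathbb{G}_{L,q}$ satisfy
$$
\EE\,J_w(\Tt(z),Q)\leq2\,\Gamma_q(0)+2\,h(z)+344\,\delta\,\frac{\lambda_0^2q^2}L\,.
$$
\end{lemma}

\subsection{Proof of the main results}

\pf{Theorem~\ref{theo-main} and Remark~\ref{rem-time}}
Put $a=q\varepsilon\tau$ and $u(z)=2\Gamma_q(z)-2\Gamma_q(0)-a$. Integrating Lemma~\ref{lem-step} against any maximal measure $\mu$ at coupling $z$ gives
\begin{equation}\label{eq-u}
u(z)\leq-\frac\tau4\int\mu(dQ)\;\dd_\tau(Q)\leq0\,.
\end{equation}
Since $u$ is subharmonic and $u(0)=-a$, the function $s=-u/a$ is tame by Lemma~\ref{lem-Cartan}. The first claim is the definition of $s$, and the second is \eqref{eq-u}.

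For the remark, use instead the subharmonic function
$$
u(z)=\frac1N\,\EE\,J_w\big(\Tt_N(z)\cdots\Tt_1(z),Q_0\big)-2\,\Gamma_q(0)-q\varepsilon\tau\,.
$$
Summing Lemma~\ref{lem-step} over the $N$ steps shows that $u(z)\leq-\frac\tau{4N}\sum_{n<N}\EE\,\dd_\tau(Q_n)$. From $P\leq w\leq\one$ one gets $J_w(\Rr^N,Q_0)\geq2N\Gamma_q(0)-\varrho$. So Lemma~\ref{lem-Cartan} applies with $a=q\varepsilon\tau+\varrho/N$.\eop

\pf{Theorem~\ref{theo-formula}}
As $\|X\|\leq\frac12$, the determinant in $h$ has no zeros. Thus $h$ is harmonic, and $h(0)=0$. With $a=172\,\delta\lambda_0^2q^2/L$, the function $u=\Gamma_q-\Gamma_q(0)-h-a$ is subharmonic and $u(0)=-a$. Integrating Lemma~\ref{lem-fine} against a maximal measure gives $u\leq0$. Lemma~\ref{lem-Cartan} concludes the proof.\eop

\subsection{Reduction of the Anderson model}

From here on, $c$ and $C$ denote positive constants with the dependence stated in Theorem~\ref{theo-Anderson}. Their values may change from line to line.

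\begin{lemma}\label{lem-basis}
There is a matrix $\mathcal{S}$ with $\|\mathcal{S}\|,\|\mathcal{S}^{-1}\|\leq C$ and the following properties, for $\lambda_0\leq c$ and $\gamma_q(0)\geq\gamma_*$. After a rescaling of $z$ by a constant, the matrices $\mathcal{S}^{-1}\Tt_n(z)\mathcal{S}$ satisfy {\rm Hypotheses~\ref{hyp-R}, \ref{hyp-B}} and {\rm\ref{hyp-flat}}. A channel with free exponent $\gamma\geq\gamma_*/2$ is diagonalized and contributes the entries $e^{\pm\gamma}$ to $\Dd$. Every other channel contributes $e^{3\gamma_*/4}$ twice. Moreover, in the original variable,
\begin{equation}\label{eq-h}
|h(\lambda)+\lambda^2b_q|\leq C\,|\lambda|^3q^2/W\,.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-sums}
In the situation of {\rm Lemma~\ref{lem-basis}}, all $\tau>0$ satisfy
$$
g(\tau)\leq C\Big(\frac q{W\tau}+I_d(\tau)\Big)\,,\qquad\sum_{j>q}\frac\tau{\tau+\eta_j}\leq C\,W\Big(\sqrt\tau+\frac1M\Big)\,.
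$$
\end{lemma}

\begin{lemma}\label{lem-Holder}
Suppose that the distribution function of $\omega_x$ is H\"older continuous with exponent $\alpha\in(0,1]$. Then there is a constant $C'$, depending only on this law, such that all $M$, $q$ and real $\lambda\neq0$, $\lambda'$ with $|\lambda'/\lambda-1|\leq\frac12$ satisfy
$$
|\Gamma_q(\lambda')-\Gamma_q(\lambda)|\leq C'\,W\,|\lambda'/\lambda-1|^{\alpha/2}\,.
$$
\end{lemma}

Conjugation by $\mathcal{S}$ preserves the Lyapunov exponents and maps maximal measures to maximal measures. It also changes distances by a bounded factor only. Indeed, for any orthogonal projection $\Pi$ one has $(\mathcal{S}\cdot\Pi)^\perp\mathcal{S}=(\mathcal{S}\cdot\Pi)^\perp\mathcal{S}\Pi^\perp$. Applying this to the frame $\mathcal{S}\Phi(\Phi^*\mathcal{S}^*\mathcal{S}\Phi)^{-1/2}$ of $\mathcal{S}\cdot Q$ gives
\begin{equation}\label{eq-change}
\tr\big((\mathcal{S}\cdot\Pi)^\perp(\mathcal{S}\cdot Q)\big)\leq\|\mathcal{S}\|^2\,\|\mathcal{S}^{-1}\|^2\,\tr(\Pi^\perp Q)\,.
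\end{equation}

\pf{Theorem~\ref{theo-Anderson}}
By \eqref{eq-flat-eps} and Lemma~\ref{lem-sums}, Hypothesis~\ref{hyp-G} holds with
\begin{equation}\label{eq-eps}
\varepsilon=C\lambda_0^2\Big(\frac q{W\tau}+I_d(\tau)\Big)
\end{equation}
as soon as this number is at most $\frac12$. If $\lambda_0$ and the constant $c$ in $\theta$ are small, this is the case for all $\tau\geq C_1\theta$, with a large constant $C_1$. Theorem~\ref{theo-main} with $\tau=C_1\theta$ gives (i).

For (ii), take $\tau=1-e^{-2t}$, which is comparable to $t$. Then $\eta_j<\tau$ is equivalent to $\kappa_j>e^{\gamma_q(0)-t}$. Since $\gamma_q(0)-t\geq3\gamma_*/4$, the vectors $\mathcal{S}e_j$ with this property span the range of $\Pi_t$. The claim follows from Theorem~\ref{theo-main}, \eqref{eq-change} and \eqref{eq-eps}.

For (iii), put $\delta=C_2\lambda_0^{2/5}$ with a large constant $C_2$, and take $\lambda_0$ so small that $\delta\leq1$. By Theorem~\ref{theo-formula} and \eqref{eq-h}, it suffices to check \eqref{eq-few}, in which $\tau\leq C\lambda_0^2q/(\delta W)$. In the first case, Lemma~\ref{lem-sums} bounds the sum by $CW\lambda_0\delta^{-1/2}$. This is at most $\delta^2\rho W\leq\delta^2q$ if $C_2$ is large. In the second case, $E>0$ implies that for fixed $j$ and large $M$ the $j$-th channel lies near $k=0$. A Taylor expansion gives
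\begin{equation}\label{eq-free}
\gamma_1(0)-\gamma_j(0)=\frac{2\pi^2\,n_j}{M^2\sinh\gamma_1(0)}+\mathcal{O}(M^{-4})\,.
\end{equation}
As the $n_j$ are integers, $\eta_{q+1}\geq cM^{-2}$ for large $M$. Lemma~\ref{lem-sums} then yields
$$
\sum_{j>q}\eta_j^{-1}\leq2L\,g(cM^{-2})\leq C\,(qM^2+W)\leq2CW\,.
$$
So the sum in \eqref{eq-few} is at most $C\lambda_0^2q/\delta\leq\delta^2q$.\eop

\pf{Theorem~\ref{theo-gaps}}
Take $\gamma_*=1$, and note that $\gamma_1(0)\geq\operatorname{arcosh}3>1$. Let $s_{M,q}$ be the tame functions in Theorem~\ref{theo-Anderson}(i). Let $\mathcal{N}_M$ be the set of $\lambda$ for which $s_{M,q}(\lambda)>(\log M)^2$ for at least one $q$, and put $\mathcal{N}=\limsup_M\mathcal{N}_M$. For $\lambda\notin\mathcal{N}_M$,
\begin{equation}\label{eq-good}
|\Gamma_q(\lambda)-\Gamma_q(0)|\leq C\,q^2(\log M)^2/W\qquad\text{whenever }\gamma_q(0)\geq1\,.
\end{equation}

Suppose that the Borel set $\mathcal{N}$ had positive Hausdorff dimension. By Frostman's lemma, it would carry a probability measure $m$ with $\sup_y\int m(d\lambda)|\lambda-y|^{-\beta}<\infty$ for some $\beta>0$. By Definition~\ref{def-tame} and Jensen's inequality, $\int m(d\lambda)\,e^{\beta s(\lambda)/4}$ would be bounded uniformly over all tame $s$. Then $m(\mathcal{N}_M)=\mathcal{O}(We^{-\beta(\log M)^2/4})$ would be summable, and $m(\mathcal{N})=0$ by the Borel--Cantelli lemma. This is a contradiction.

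Now let the law be H\"older continuous, and let $0<|\lambda|\leq\lambda_0$ be arbitrary. By \eqref{eq-tame}, the Lebesgue measure of $\mathcal{N}_M$ decays faster than any power of $M$. So does the distance from $\lambda$ to $[-\lambda_0,\lambda_0]\setminus\mathcal{N}_M$. By Lemma~\ref{lem-Holder}, the bound \eqref{eq-good}, with a doubled constant, holds at $\lambda$ for all large $M$.

It remains to deduce (i) and (ii) from the validity of \eqref{eq-good} for large $M$. Item (i) follows from $\gamma_q=\Gamma_q-\Gamma_{q-1}$ and \eqref{eq-free}, because $d-1>2$. For (ii), apply Theorem~\ref{theo-main} with $|\lambda|$ in place of $\lambda_0$ and with $\tau=cM^{-2}\leq\eta_{q+1}$. Then $\dd_\tau(Q)=\tr(P^\perp Q)$, and by \eqref{eq-eps} one may take $\varepsilon=C\lambda^2$ for large $M$. The identity in Theorem~\ref{theo-main} and \eqref{eq-good} give
$$
s(\lambda)=1+\frac{2\,(\Gamma_q(0)-\Gamma_q(\lambda))}{q\,\varepsilon\,\tau}\leq1+\frac{C\,q\,(\log M)^2}{\lambda^2\,M^{d-3}}\,,
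$$
which is at most $2$ for large $M$. The concentration bound of Theorem~\ref{theo-main} and \eqref{eq-change} now give (ii).\eop

\section{Proofs}\label{sec-proofs}

Below, $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The inequality $\log\det A\leq\tr(A-\one)$ for positive definite $A$ is used repeatedly.

\pf{Lemma~\ref{lem-Cartan}}
By scaling, one may assume that $\lambda_0=\frac12$, so that $\mathbb{D}$ is the unit disc. Its Green function is $G(z,y)=\log(|1-\bar yz|/|z-y|)$. Since $u\leq0$, the Riesz decomposition \cite{Ran} reads
$$
-u(z)=f(z)+\int m(dy)\,G(z,y)\,,
$$
with a harmonic function $f\geq0$ and a positive measure $m$. Let $|\lambda|\leq\frac12$. Harnack's inequality gives $f(\lambda)\leq3f(0)$, and $G(\lambda,y)\leq5\,G(0,y)$ for $|y|\geq\frac34$. These terms contribute at most $5a$ to $-u(\lambda)$.

For $|y|<\frac34$ one has $G(0,y)\geq\log\frac43>\frac14$. Hence this disc has $m$-measure at most $4a$. Moreover, $0\leq G(\lambda,y)\leq\log(2/|\lambda-y|)$. The claim follows with $\nu$ the normalized restriction of $m$ to this disc, or with any $\nu$ if that restriction vanishes.\eop

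\pf{Lemma~\ref{lem-step}}
Multiplying Hypothesis~\ref{hyp-G} by $\tau$ gives $\EE\,\Bb^*w\Bb\leq w(1+\varepsilon\tau+\varepsilon\eta)$. The right-hand side is a positive function of $\Dd$, and so it commutes with the contraction $\Uu$. Therefore
$$
w^{-1/2}\,\EE[\Tt^*w\Tt]\,w^{-1/2}\leq\Dd^2(1+\varepsilon\tau+\varepsilon\eta)=\kappa_q^2\,F^{1/2}\Sigma^2F^{1/2}\,,
$$
where $\Sigma=\operatorname{diag}(\max\{1,\kappa_j/\kappa_q\})$ and
$$
F=(1-\eta)(1+\varepsilon\tau+\varepsilon\eta)\leq1+\varepsilon\tau-\tfrac12\eta\,.
$$
Note that $\kappa_q^q\,\|\Lambda^q\Sigma\|=e^{\Gamma_q(0)}$. Let $\Psi=w^{1/2}\Phi(\Phi^*w\Phi)^{-1/2}$, which is a frame of $w^{1/2}\cdot Q$. By the concavity of $\log\det$,
\begin{align*}
\EE\,J_w(\Tt,Q)&\leq\log\Big(\kappa_q^{2q}\,\big\|\Lambda^q(\Sigma F^{1/2}\Psi)\big\|^2\Big)\leq2\,\Gamma_q(0)+\log\det(\Psi^*F\Psi)\\
&\leq2\,\Gamma_q(0)+q\varepsilon\tau-\tfrac12\tr(\Psi^*\eta\Psi)\,.
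\end{align*}
Since $\Phi^*w\Phi\leq\one$, one has $\tr(\Psi^*\eta\Psi)\geq\tr(\Phi^*w\eta\Phi)$. This is at least $\frac\tau2\dd_\tau(Q)$, because $w_j\eta_j\geq\frac\tau2$ whenever $\eta_j\geq\tau$.\eop

\pf{Lemma~\ref{lem-fine}}
Set $\tilde X=w^{1/2}Xw^{-1/2}$, so that $w^{1/2}\Tt w^{-1/2}=(\one+\tilde X)\Rr$. Put $v=4\lambda_0^2/L$, so that $\tau=110\,vq/\delta$. By the cocycle property, it suffices to prove for all $Q=\Phi\Phi^*$ the two inequalities
\begin{align}
J(\Rr,\Rr^{-1}\cdot Q)&\leq2\,\Gamma_q(0)-\tr(\eta Q)\,,\label{eq-hyp-step}\\
\EE\,J(\one+\tilde X,Q)&\leq2\,h(z)+86\,\delta vq^2+\tr(\eta Q)\,.\label{eq-noise-step}
\end{align}

\noindent\underline{\textit{Step 1.}} \textit{The inequality \eqref{eq-hyp-step} holds.}\\
Since $\Rr\Rr^*\leq\Dd^2$,
$$
J(\Rr,\Rr^{-1}\cdot Q)=-J(\Rr^{-1},Q)\leq-\log\det(\Phi^*\Dd^{-2}\Phi)\leq\tr(Q\log\Dd^2)\,.
$$
The last step is Jensen's inequality, applied to the columns of a frame that diagonalizes $\Phi^*\Dd^{-2}\Phi$. Now write
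$$
\tr(Q\log\Dd^2)=q\log\kappa_q^2+\sum_jQ_{jj}\log(\kappa_j^2/\kappa_q^2)\,.
$$
Use $Q_{jj}\leq1$ for $j\leq q$, and $\log(\kappa_j^2/\kappa_q^2)\leq-\eta_j$ for $j>q$.\hfill$\diamond$

\vspace{.2cm}

Decompose $\tilde X=X_0+X_1$ with $X_0=PXP$ and $X_1=P^\perp\tilde XP+\tilde XP^\perp$. Both parts are centered. Set
$$
r=\delta^2q+2\tau^{-1}\tr(\eta Q)\,.
$$

\noindent\underline{\textit{Step 2.}} \textit{One has}
\begin{equation}\label{eq-moments}
\EE\|X_0\|_2^2\leq vq^2\,,\qquad\EE\|Q^\perp X_0\|_2^2\leq vqr\,,\qquad\EE\|X_1Q\|_2^2\leq6\,vqr\,.
\end{equation}
By \eqref{eq-few}, $\sum_{j>q}w_j\leq\delta^2q$, and hence $\tr w\leq2q$. As $w_j^{-1}=1+\eta_j/\tau\leq w_j+2\eta_j/\tau$, it follows that
$$
\tr(PQ^\perp)=\tr(P^\perp Q)\leq\tr(P^\perp w^{-1}Q)\leq r\,.
$$
Hypothesis~\ref{hyp-flat}, summed over $j\leq q$, gives $\EE X^*PX\leq vq\one$ and $\EE XPX^*\leq vq\one$. This proves the first two bounds. In the same way, $\EE X^*P^\perp wX\leq v\delta^2q\one$ and $\EE X^*wX\leq2vq\one$. Hence $\EE\|P^\perp\tilde XP\|_2^2\leq vqr$ and $\EE\|\tilde XP^\perp Q\|_2^2\leq2vqr$, which imply the third bound.\hfill$\diamond$

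\vspace{.2cm}

\noindent\underline{\textit{Step 3.}} \textit{The inequality \eqref{eq-noise-step} holds.}\\
Let $A=\one+X_0$, so that $\|A^{-1}\|\leq2$. With $Y=A^{-1}X_1$, one has $\one+\tilde X=A(\one+Y)$. Thus
$$
J(\one+\tilde X,Q)=J(\one+Y,Q)+J(A,Q')\,,\qquad Q'=(\one+Y)\cdot Q\,.
$$
From $Y=X_1-X_0Y$ and $\|YQ\|_2\leq2\|X_1Q\|_2$, one gets
\begin{align}
J(\one+Y,Q)&\leq2\re\tr(QY)+\|YQ\|_2^2\nonumber\\
&\leq2\re\tr(QX_1)+4\,\|X_0\|_2\|X_1Q\|_2+4\,\|X_1Q\|_2^2\,.\label{eq-part1}
\end{align}
For the second term, let $\Theta$ be a frame of $Q'^\perp$ and set $H=(A^*A)^{-1}-\one$. Jacobi's identity for complementary minors gives
\begin{align}
J(A,Q')&=\log|\det A|^2+\log\det\big(\Theta^*(A^*A)^{-1}\Theta\big)\nonumber\\
&\leq\log|\det A|^2+\tr(Q^\perp H)+\|Q-Q'\|_2\,\|H\|_2\,.\label{eq-part2}
\end{align}
Write $H=Z+Z^*+ZZ^*$, where $Z=A^{-1}-\one=-X_0A^{-1}$. Then $\|Z\|\leq1$ and $\|Z\|_2\leq2\|X_0\|_2$, so that $\|H\|_2\leq6\|X_0\|_2$. Moreover, $Q'^\perp(\one+Y)Q=0$ implies $\|Q-Q'\|_2=\sqrt2\,\|Q'^\perp Q\|_2\leq3\|X_1Q\|_2$. Hence
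\begin{equation}\label{eq-part3}
\|Q-Q'\|_2\,\|H\|_2\leq18\,\|X_0\|_2\|X_1Q\|_2\,.
\end{equation}
Finally, $Z=-X_0-X_0Z$ and $\|Q^\perp Z\|_2\leq2\|Q^\perp X_0\|_2$ give
\begin{equation}\label{eq-part4}
\tr(Q^\perp H)\leq-2\re\tr(Q^\perp X_0)+8\,\|Q^\perp X_0\|_2\|X_0\|_2\,.
\end{equation}
Now combine \eqref{eq-part1} to \eqref{eq-part4} and take the expectation. The linear terms vanish. By \eqref{eq-moments}, the Cauchy--Schwarz inequality, $22\sqrt6+8\leq62$ and $2\sqrt{qr}\leq\delta q+r/\delta$,
$$
\EE\,J(\one+\tilde X,Q)-2\,h(z)\leq62\,vq\sqrt{qr}+24\,vqr\leq31\,\delta vq^2+55\,\frac{vqr}\delta\,.
$$
By the definitions of $r$ and $\tau$, the right-hand side equals $86\,\delta vq^2+\tr(\eta Q)$.\hfill$\diamond$ $\square$

\pf{Lemma~\ref{lem-basis}}
After a transverse Fourier transform, the second factor in \eqref{def-transfer} is the direct sum of the blocks
$$
\Rr_k=\begin{pmatrix}a_k&-1\\1&0\end{pmatrix},
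$$
whose norms are bounded. If the free exponent of $\Rr_k$ is at least $\gamma_*/2$, its eigenvectors $(\zeta_k^{\pm1},1)^T$, with $|\zeta_k|>1$, are uniformly transversal and diagonalize it. Otherwise, bring $\Rr_k$ to triangular form by a unitary matrix. The diagonal entries have modulus at most $e^{\gamma_*/2}$. A bounded diagonal conjugation then makes the off-diagonal entry so small that the norm is at most $e^{3\gamma_*/4}$. These transformations, followed by a reordering of the basis, define $\mathcal{S}$. The matrix $\Dd$ is scalar on each block that is not diagonalized, and its $q$ largest entries belong to diagonalized blocks. This gives Hypothesis~\ref{hyp-R}.

Let $u_k$ be the transverse plane waves, and label the new basis by pairs $(k,i)$ with $i\in\{1,2\}$. The noise has the entries
$$
X_{(k,i),(l,j)}=-z\,y_{k,i}\,(u_k^*Vu_l)\,y'_{l,j}\,,
$$
with bounded deterministic numbers $y_{k,i}$ and $y'_{l,j}$. By \eqref{eq-diagonal}, Hypothesis~\ref{hyp-flat} holds with $C|z|$ in place of $|z|$. The constant is removed by rescaling $z$, which preserves tameness. Hypothesis~\ref{hyp-B} holds for small $\lambda_0$.

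The left eigenvector of $\Rr_k$ dual to $(\zeta_k,1)^T$ is $(\zeta_k,-1)/(\zeta_k^2-1)$. Number the channels by decreasing free exponent. For $i,j\leq q$, one then finds
$$
X(\lambda)_{ij}=-\lambda\,\frac{u_i^*Vu_j}{\zeta_i-\zeta_i^{-1}}\,,\qquad\zeta_i-\zeta_i^{-1}=2\sigma_i\sinh\gamma_i(0)\,.
$$
Since $\EE|u_i^*Vu_j|^2=\EE\,\omega^2/W$, it follows that $\frac12\EE\tr(PXP)^2=\lambda^2b_q$. In the series for $\tr\log(\one+PXP)$, the linear term is centered. The terms of order three and higher sum to at most $C|\lambda|\,\|PXP\|_2^2$ in modulus, and $\EE\|PXP\|_2^2\leq C\lambda^2q^2/W$. This proves \eqref{eq-h}.\eop

\pf{Lemma~\ref{lem-sums}}
Write $D=d-1$ and $b=2\cosh\gamma_q(0)$. If $j$ is not the expanding index of a diagonalized channel, then $\eta_j\geq c$. Since $\cosh$ is Lipschitz on bounded sets, both indices $j$ of any channel $k$ satisfy
\begin{equation}\label{eq-eta}
\eta_j\geq c\,(b-|a_k|)_+\,.
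\end{equation}
For the first claim, it therefore suffices to bound $W^{-1}\sum_k(\tau+(b\mp a_k)_+)^{-1}$ for each sign. One has $\pm a_k=\pm E+2D-\epsilon_k$, where $\epsilon_k$ equals $4\sum_i\sin^2(\pi k_i/M)$ for the upper sign and $4\sum_i\cos^2(\pi k_i/M)$ for the lower one. Counting lattice points in balls shows that the increasing rearrangement of these numbers satisfies
$$
c\Big(\frac{i-1}W\Big)^{2/D}\leq\epsilon_{(i)}\leq C\Big(\frac iW\Big)^{2/D}.
$$
Fewer than $q$ channels have $\pm a_k>b$, and so $\pm E+2D-\epsilon_{(q)}\leq b$. For the $i$-th channel in this order, with $i\geq Cq$, it follows that $b\mp a_k\geq\epsilon_{(i)}-\epsilon_{(q)}\geq c\,(i/W)^{2/D}$. Consequently
$$
g(\tau)\leq\frac{Cq}{W\tau}+C\int_0^1\frac{dx}{\tau+x^{2/D}}\,,
$$
and the integral is at most $CI_d(\tau)$.

For the second claim, let $N(t)$ be the number of $j>q$ with $\eta_j\leq t$. For small $t$, such an index is the expanding one of a channel with $b-Ct\leq|a_k|\leq b$, by \eqref{eq-eta}. Once all but one component of $k$ are fixed, at most $C(M\sqrt t+1)$ values of the last component are possible. Hence $N(t)\leq CW(\sqrt t+1/M)$, which is also trivially true for $t\geq c$. Inserting this in
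$$
\sum_{j>q}\frac\tau{\tau+\eta_j}=\int_0^\infty dt\;\frac{\tau\,N(t)}{(\tau+t)^2}
$$
completes the proof.\eop

\pf{Lemma~\ref{lem-Holder}}
Put $\beta=\alpha/2$ and $p=\lambda'/\lambda$. By assumption, $\sup_{y\in\CC}\EE|\omega-y|^{-\beta}<\infty$. All nonzero complex numbers $x,x'$ satisfy
$$
\big|\log|x|-\log|x'|\big|\leq\beta^{-1}|x-x'|^\beta\big(|x|^{-\beta}+|x'|^{-\beta}\big)\,.
$$
Therefore, uniformly in $y\in\CC$,
\begin{equation}\label{eq-one-site}
\big|\EE\log|p\,\omega-y|-\EE\log|\omega-y|\big|\leq C'\,|p-1|^\beta\,.
\end{equation}
In \eqref{def-Gamma} one may use the Hilbert--Schmidt norm. A single variable $\omega_x$ enters the product $\Tt_N\cdots\Tt_1$ through a term of rank one. Hence the $q$-th exterior power is affine in $\omega_x$. Its Hilbert--Schmidt norm is then either constant or a multiple of $|\omega_x-y|$, where $y\in\CC$ depends on the other variables. Replace the $NW$ variables $\omega_x$ by $p\,\omega_x$ one at a time. By \eqref{eq-one-site}, each replacement changes the expected logarithm of the norm by at most $C'|p-1|^\beta$. Dividing by $N$ and letting $N\to\infty$ gives the claim.\eop

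\end{document}
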